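# SHO-FA from two random graphs: a short proof of order-optimal compressive sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf x$ be a real vector of length $n$ with at most $k$ non-zero entries. Bakshi, Jaggi, Cai and Chen showed that, with probability $1-O(1/k)$, $\mathbf x$ can be recovered to relative error $2^{-P}$ using (a) $O(k)$ linear measurements, (b) $O(k)$ decoding steps, and (c) $O(k(\log n+P))$ bit operations. We give a short proof of this theorem, with $16k$ measurements and failure probability at most $2/k$. Each coordinate is an edge in two independent sparse random graphs. One graph misses a given coordinate with probability at most $1/k$, so both miss it with probability at most $1/k^2$. The combinatorial analysis reduces to the identity $\sum_{\ell\ge1}\ell2^{-\ell}=2$, and the decoder makes no rounding errors. A separate construction gives the same orders of complexity when the signal cannot be rounded before it is measured.

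## I. Introduction

Compressive sensing asks for a matrix $A$ with few rows from which a sparse vector $\mathbf x$ can be recovered quickly, given $A\mathbf x$. For exactly $k$-sparse vectors, the main theorem of the SHO-FA paper [1, Theorem 1] makes both the number of rows and the decoding time $O(k)$. Pawar and Ramchandran [2] obtained a similar result independently. Both decoders work by *peeling*: they find a measurement that involves only one non-zero coordinate, read that coordinate, and subtract it. A proof must address three issues.

**Termination of peeling:** The proof in [1] shows that every subset of the support expands in a random bipartite graph of left degree seven, and deduces that many measurements can be peeled. Li *et al.* [3] obtain better constants by density evolution. The shortest earlier argument we know is the first-moment bound for Invertible Bloom Lookup Tables (IBLTs) [4]. It sums over all sets of keys and all small sets of cells that could contain them, estimates the binomial coefficients, and locates the dominant term. Sharp constants also require the theory of hypergraph cores [5]. Stacked IBLTs [6] avoid this sum, but use logarithmically many tables and $O(k\log k)$ decoding time. Stuffed IBLTs [7] achieve nearly optimal space for integer vectors through a layered construction.

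**Recognizing a single coordinate:** In [1] this is done with phases of complex numbers. Invertible Bloom filters [8] use a ratio of two sums together with a checksum. The checksum can be removed at the price of a harder analysis [7], [9].

**Precision:** The bit count in [1, Section II-H5] represents each non-zero entry of $\mathbf x$ with $O(P+\log k)$ bits, and sketches how rounding errors accumulate during decoding. Rounding only *after* measuring is a harder problem, related to sparse recovery at high signal-to-noise ratio. In that setting, Price and Woodruff [10] obtain a polynomial approximation factor with $O(k\log^*k)$ measurements.

### A. Our contributions

We prove [1, Theorem 1] for all $k\le n$ and all real $k$-sparse signals. The proof, in Section II, uses two short lemmas and no outside result.

- **Paths replace expansion and cores.** We peel ordinary graphs. There a failure is witnessed by a single path, and paths are counted by a geometric series.
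- **One event validates every test.** The event does not refer to the decoder, so the order in which coordinates are peeled plays no role.
- **No error propagates.** The matrix has integer entries, and each value is copied from a residual measurement.

Constant-time updates and queries are retained. Section III treats signals that are rounded only after measurement, a case for which we know no complete earlier proof. Section II does not depend on it. We do not revisit the Gaussian-noise results of [1], or the sharper constants that [1] derives from [4], [5].

### B. Special acknowledgements

The ingredients are old, and our contribution is the way they are combined. The path count is the standard one for cuckoo hashing, as presented by Pagh [11]. Peeling an ordinary random graph appears in perfect hashing [12] and, with a path-counting analysis, in the sparse Fourier transform of Ghazi *et al.* [13]. These are the closest precedents for Lemma 1. Handing leftovers to a second table appears in [6]–[8]. Our labels, whose high bits identify and whose low bits verify, are an integer version of a remark in [1, Section II-H1].

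Section III borrows digit-by-digit identification from [1], shrinking levels from [6], [14], and two-level hashing from [15].

## II. Exactly sparse signals and noiseless measurements

Write $[n]=\{1,\dots,n\}$, and let $S$ be the support of $\mathbf x$, so that $|S|\le k$. Logarithms are to base two, and $P$ is a positive integer. As in [1], the decoder has random access to a description of $A$ and outputs a list of index–value pairs. An arithmetic operation counts as one step, and its bit cost is proportional to the word length (see Remark 1).

**Theorem 1.** *Let $k\le n$. There are a random matrix $A\in\mathbb Z^{m\times n}$ and a decoder with the following properties.*

1. *For every $k$-sparse $\mathbf x\in\mathbb R^n$, with probability at least $1-2/k$ over $A$, the output satisfies $\|\mathbf x-\hat{\mathbf x}\|_1\le2^{-P}\|\mathbf x\|_1$. In exact arithmetic, $\hat{\mathbf x}=\mathbf x$ with this probability.*
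2. *There are $m=16k$ measurements.*
3. *Decoding takes $O(k)$ steps.*
4. *Words of $O(\log n+P)$ bits suffice for encoder and decoder, and decoding takes $O(k(\log n+P))$ bit operations.*

We work in exact arithmetic until Section II-G.

### A. High-level intuition

Regard measurements as vertices and non-zero coordinates as edges. Peeling removes edges at leaves, so only cycles can obstruct it. A sparse random graph contains a cycle with constant probability, which is why the usual designs place each coordinate in three or more cells and analyze a hypergraph.

However, a *given* edge is obstructed with probability at most $1/k$. A second, independent graph squares this probability, and a union bound over the $k$ edges finishes the argument.

### B. The graphs $\mathcal G_1$ and $\mathcal G_2$

Each of the two bipartite multigraphs has $2k$ vertices on either side, called *cells*. There are $8k$ cells in all. In each graph, coordinate $j\in[n]$ is an edge joining a uniformly random cell on one side to a uniformly random cell on the other. All choices are independent.

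For $T\subseteq S$, a cell is a *$T$-leaf* if it meets exactly one edge of $T$. Call $j\in S$ *trapped* in $\mathcal G_g$ if it belongs to some $T\subseteq S$ for which $\mathcal G_g$ has no $T$-leaf.

**Lemma 1.** *Each $j\in S$ is trapped in $\mathcal G_g$ with probability at most $1/k$.*

*Proof:* A path count; see Appendix A.

### C. Measurement design

Put $R=16nk^2$. Independently give each coordinate a uniformly random *label*
$$a_j\in\{jR,\ jR+1,\ \dots,\ jR+R-1\}.$$
Each cell $c$ contributes two measurements,
$$u_c=\sum_{j\text{ meets }c}x_j,\qquad v_c=\sum_{j\text{ meets }c}a_jx_j .$$
Thus $A$ has $16k$ rows, and eight non-zero entries in each column.

**Lemma 2.** *With probability at least $1-1/k$, the following holds for every $j\in[n]$ and every set $U\subseteq S$ of edges meeting a common cell:*
$$\sum_{i\in U}a_ix_i=a_j\sum_{i\in U}x_i\quad\Longrightarrow\quad U\subseteq\{j\}.$$

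*Proof:* A union bound; see Appendix B.

### D. Reconstruction

A cell $c$ *passes with index $j$* if $u_c\ne0$, the integer $j=\lfloor v_c/(Ru_c)\rfloor$ is an edge meeting $c$, and $v_c=a_ju_c$.

The decoder sweeps once through the cells of $\mathcal G_1$, and then once through those of $\mathcal G_2$. At each cell of a sweep, it sets $c$ to that cell and repeats the following for as long as $c$ passes with some index $j$.

1. Record $\hat x_j=u_c$.
2. Subtract $(\hat x_j,\,a_j\hat x_j)$ from the pair $(u,v)$ at each of the four cells of $j$.
3. Move $c$ to the other end of $j$ in the graph being swept.

Unrecorded coordinates are zero. The decoder halts once it has made $k$ records.

### E. Decoding complexity

There is one test per cell and one more per record. Hence there are at most $9k$ tests and $k$ updates, each taking $O(1)$ steps.

### F. Correctness

Assume the event of Lemma 2, and let $T$ be the part of $S$ not yet recorded. We claim that the current pairs $(u_c,v_c)$ are always the measurements of $\mathbf x$ restricted to $T$. This is true initially. While it is true, a $T$-leaf with edge $j$ holds $(x_j,a_jx_j)$ and passes with index $j$. By Lemma 2, no other cell passes. So every record is correct, and the claim persists.

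A record changes only two cells of the graph being swept: the old $c$, which becomes empty, and the new $c$. Therefore, among the cells already swept in that graph, only the current $c$ can be a $T$-leaf. The sweep advances only when $c$ is not a $T$-leaf. So when the sweep of $\mathcal G_g$ ends, $\mathcal G_g$ has no $T$-leaf.

A coordinate of $S$ that is never recorded is thus trapped in both graphs. The graphs are independent, so by Lemma 1 such a coordinate exists with probability at most $k\cdot k^{-2}$. Adding the failure probability of Lemma 2 gives $\Pr(\hat{\mathbf x}\ne\mathbf x)\le2/k$.

### G. Number of bits

Let $\mathbf x\neq\mathbf 0$, and let $\eta$ be the largest power of two not exceeding $2^{-P}\|\mathbf x\|_\infty/k$. The encoder holds $x_j$ in fixed point, as the nearest multiple $q_j\eta$ of $\eta$. This takes $O(P+\log k)$ bits per entry, as in [1]. The integer vector $\mathbf q$ is $k$-sparse and does not depend on $A$, and
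$$\|\mathbf x-\eta\mathbf q\|_1\le k\eta\le2^{-P}\|\mathbf x\|_1,\qquad \|\mathbf q\|_\infty\le2^{P+1}k .$$

By Section II-F, the decoder recovers $\mathbf q$ exactly with probability at least $1-2/k$. On that event, every number computed is an integer of magnitude at most $(n+1)R\|\mathbf q\|_1=O(2^Pn^6)$. Words of $O(\log n+P)$ bits therefore suffice, and the decoder may halt on overflow. This proves Theorem 1. ∎

### H. Other properties

**Remark 1 (cost of arithmetic).** Charging linear bit cost does not presuppose fast multiplication. In both of our decoders, every product has a factor of $O(\log n)$ bits. Every quotient that is needed also has $O(\log n)$ bits, since larger ones can be rejected by a comparison. Use digits of $\lceil(\log n)/3\rceil$ bits, and store the digit multiplication and division tables, of size $O(n)$, alongside $A$. Long multiplication and division then take a linear number of digit operations.

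**Remark 2 (updates and database queries).** Changing one coordinate changes eight measurements. To query $x_j$, look for a cell of $j$ with $v_c=a_ju_c$, and return $u_c$. On the event of Lemma 2, any such answer is correct. An answer exists unless each of the four cells of $j$ meets another edge of $S$, which has probability at most $1/16$.

## III. Approximate reconstruction from rounded measurements

Section II-G rounds $\mathbf x$ when the encoder reads it. If $A\mathbf x$ is instead formed by an analog device, only the measurements can be rounded. The bounds of Theorem 1 hold in this model too, with denser columns and much larger constants.

**Theorem 2.** *Let $2\le k\le n$. There are a random integer matrix $A$, with $O(k)$ rows and entries in $[0,2n)$, and a decoder with the following properties.*

1. *For every $k$-sparse $\mathbf x\in\mathbb R^n$, with probability $1-O(1/k)$, the decoder's output on $\mathbf y=A\mathbf x$ satisfies $\|\mathbf x-\hat{\mathbf x}\|_1\le2^{-P}\|\mathbf x\|_1$.*
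2. *The decoder rounds $\mathbf y$ to fixed-point words of $O(\log n+P)$ bits with a common exponent, and performs $O(k)$ operations on such words.*

### A. Key ideas

An entry slightly larger than the rounding error may be impossible to locate, yet it can hide a larger entry. Losses of precision can therefore compound from round to round. We limit them by reading an index as $L$ separate digits, which loses only $L^{O(1)}n^{2/L}$, and doubling $L$ in each round. Later rounds cost more per coordinate, so we run them only where work remains.

### B. Measurement design

Put $C=2^{26}$. Assign each coordinate to one of $k$ *buckets*. Here and below, all random choices are uniform and independent.

The *levels* are $L=1,2,4,\dots,L^*$, where $L^*$ is the least power of two that is at least $2\log k$. Level $L$ uses the base $b=2^{\lceil(\log n)/L\rceil}$ and consists of $L$ *tables*. A table assigns each bucket to one of $G=\lceil40Ck/L^5\rceil$ *groups*, and each coordinate to one of $2L^2$ *slots*. It has two kinds of rows.

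*Identification rows:* Each pair (group, slot) has $L+1$ rows, supported on its coordinates. Their entries in column $j$ are $1$ and the $L$ base-$b$ digits of $j-1$.

*Verification rows:* Each group has $2L$ rows, supported on its coordinates, with random entries in $\{0,\dots,b-1\}$.

One further *scale row* has random entries in $\{0,\dots,n-1\}$. The total number of rows is $1+\sum_LO(k/L+L^4)=O(k)$. The description of $A$ lists the buckets of each group.

### C. Reconstruction

For now, suppose that each measurement is replaced by an integer at distance less than $1$. Section III-E chooses the unit. Define
$$\theta_1=1,\qquad\tau_L=50L^7b^2\theta_L,\qquad\theta_{2L}=4\tau_L .$$

Initially $\hat{\mathbf x}=\mathbf 0$ and all buckets are *open*. At level $L$, the decoder halts if more than $Ck/L^8$ buckets are open. Otherwise it makes one *attempt* for each open bucket $i$ and each table, working on a copy of the measurements of the group of $i$.

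1. *Subtract.* Go through the other buckets of the group and subtract the contribution of $\hat{\mathbf x}$. Give up if these buckets and their non-zero estimates together number more than $L^5$.
2. *Identify.* Start with $\mathbf w=\mathbf 0$. For each slot with residuals $s_0\ne0,s_1,\dots,s_L$, round the ratios $s_d/s_0$ to the nearest integers. If they are the digits of $j-1$ for a coordinate $j$ in this slot and in bucket $i$, set $w_j=s_0$.
3. *Verify.* Subtract the contribution of $\mathbf w$ as well. Accept if all verification residuals have magnitude at most $\tau_L$.

At the end of the level, each bucket with an accepted attempt is *closed*, and one of its accepted vectors $\mathbf w$ is added to $\hat{\mathbf x}$.

### D. Decoding complexity

An attempt takes $O(L^6)$ steps, and level $L$ makes at most $Ck/L^7$ attempts. The total is $O(k)$ steps. Also, $\hat{\mathbf x}$ has at most $\sum_L2L^2\cdot Ck/L^8\le3Ck$ non-zero entries.

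### E. Correctness

The *weight* of a bucket is one plus the numbers of non-zero entries of $\mathbf x$ and of $\hat{\mathbf x}$ in it. The total weight is at most $5Ck$. An attempt for bucket $i$ is *lucky* if:

- (a) its group contains no other open bucket;
- (b) the other buckets of the group have total weight at most $L^5$;
- (c) the members of $S$ in bucket $i$ occupy distinct slots.

Write $\mathbf x^{(i)}$ for the restriction of $\mathbf x$ to bucket $i$.

**Lemma 3.** *An attempt at level $L$ accepts a vector with $\|\mathbf x^{(i)}-\mathbf w\|_\infty>\theta_{2L}$ with probability at most $n^{-2}$. If $|x_j-\hat x_j|\le\theta_L$ throughout the closed buckets, every lucky attempt at level $L$ is accepted.*

**Lemma 4.** *With probability $1-O(1/k)$, at every level $L$ that is run, at most $Ck/(2L)^8$ open buckets have no lucky attempt. At level $L^*$ there is no such bucket.*

*Proofs:* See Appendices C and D.

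There are $O(k)$ attempts, so with probability $1-O(k/n^2)$ none accepts a vector with error above $\theta_{2L}$. Assume this and the event of Lemma 4. By induction on the levels, lucky attempts are accepted, the decoder never halts early, and all buckets are eventually closed. Since $b\le2n^{1/L}$ and $L^*<4\log k$,
$$\|\mathbf x-\hat{\mathbf x}\|_\infty\le\theta_{2L^*}\le\prod_L800L^7n^{2/L}\le n^4\bigl(800(L^*)^7\bigr)^{1+\log L^*}=O(kn^4).$$
The error vector has $O(k)$ non-zero entries. So if measurements are rounded to multiples of $\eta$, then $\|\mathbf x-\hat{\mathbf x}\|_1\le Kn^6\eta$ for an absolute constant $K$.

It remains to choose $\eta$. The scale measurement $y_0$ satisfies $|y_0|\le n\|\mathbf x\|_1$. Fix all entries of the scale row except the one at a largest coordinate of $\mathbf x$. At most one of its $n$ values gives $|y_0|<\|\mathbf x\|_\infty/2$, so we may exclude this event at a cost of $1/n$.

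If $y_0=0$, output $\mathbf 0$. Otherwise, use the exponent of $y_0$ to choose a power of two $\eta\in[\rho/4,\rho]$, where $\rho=2^{-P}|y_0|/(Kn^7)$. This choice is independent of the other rows, and it gives error at most $2^{-P}\|\mathbf x\|_1$. Moreover $\|\mathbf x\|_\infty/\eta=O(2^Pn^7)$, so all integers in a successful run have $O(\log n+P)$ bits. The decoder halts on overflow. This proves Theorem 2. ∎

## IV. Conclusion

Two independent sparse random graphs suffice to recover an exactly sparse signal with $O(k)$ measurements and $O(k)$ steps. Bounding the failure probability of each coordinate separately reduces the analysis to counting paths. Our construction for signals rounded only after measurement has polylogarithmic column weight, and we leave open whether constant column weight is possible in that model.

## Appendix

### A. Proof of Lemma 1

Suppose $j\in T$ and there is no $T$-leaf. Cross $j$ from the first side to the second, and keep walking in $T$, never leaving a cell by the edge just used. Stop when a cell is first revisited. The walk consists of distinct edges $j,j_1,\dots,j_\ell$ of $S$, for some $\ell\ge1$.

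There are at most $k^\ell$ choices for $j_1,\dots,j_\ell$. Fix one, and reveal the ends of its edges in order. Each $j_t$ starts where the previous edge ended with probability $1/(2k)$. The far end of $j_\ell$ is one of the at most $\ell$ visited cells on its side with probability at most $\ell/(2k)$. Hence
$$\Pr(j\text{ is trapped})\le\sum_{\ell\ge1}k^\ell\Bigl(\frac1{2k}\Bigr)^{\ell}\frac{\ell}{2k}=\frac1{2k}\sum_{\ell\ge1}\frac{\ell}{2^\ell}=\frac1k.\qquad∎$$

### B. Proof of Lemma 2

Fix the graphs, $j$, and $U\not\subseteq\{j\}$, and choose $i\in U\setminus\{j\}$. Since $x_i\ne0$, once the other labels are fixed, at most one value of $a_i$ satisfies the equation. So the equation holds with probability at most $1/R$.

The expected number of sets $U\subseteq S$ whose edges all meet a given cell is $(1+\frac1{2k})^{|S|}<2$. There are $8k$ cells and $n$ indices, so the failure probability is at most $16kn/R=1/k$. ∎

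### C. Proof of Lemma 3

Fix all randomness except the verification entries of level $L$. This determines $\mathbf w$, and also the restriction $\mathbf r$ of $\mathbf x-\hat{\mathbf x}-\mathbf w$ to the group. Suppose $|r_j|>4\tau_L$ for some $j$ in bucket $i$. Allowing for rounding, acceptance requires $|\langle\mathbf g,\mathbf r\rangle|\le2\tau_L$ for every verification row $\mathbf g$ of the group. Given the other entries of $\mathbf g$, at most one value of $g_j$ achieves this. So the attempt accepts with probability at most $b^{-2L}\le n^{-2}$.

Now consider a lucky attempt, and put $\varepsilon=2L^5\theta_L$. By (a), (b) and the hypothesis on closed buckets, Step 1 finishes and leaves the measurements of $\mathbf x^{(i)}$ up to an error. That error is at most $\varepsilon$ in each $s_0$, and at most $b\varepsilon$ in every other row. By (c), each slot holds at most one non-zero entry of $\mathbf x^{(i)}$.

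If a slot holds $x_j$ with $|x_j|>5b\varepsilon$, then $|s_0|>4b\varepsilon$. Also, $s_d$ differs by at most $2b\varepsilon$ from $s_0$ times the $d$th digit of $j-1$. So the digits are read correctly, and $|x_j-w_j|\le\varepsilon$. In any other slot, $\mathbf x^{(i)}$ has $\ell_1$ norm at most $5b\varepsilon$, and $\mathbf w$ has $\ell_1$ norm at most $6b\varepsilon$.

Summing over the slots gives $\|\mathbf x^{(i)}-\mathbf w\|_1\le22L^2b\varepsilon$. Every verification residual is therefore at most $22L^2b^2\varepsilon+b\varepsilon\le\tau_L$ in magnitude. ∎

### D. Proof of Lemma 4

We use McDiarmid's inequality [16]: if $f$ is a function of $N$ independent variables, and changing any one variable changes $f$ by at most $\Delta$, then $\Pr(f\ge\mathbb Ef+t)\le\exp(-2t^2/(N\Delta^2))$ for all $t>0$.

Let $X_L$ count the buckets containing more than $L$ members of $S$. Then
$$\mathbb EX_L\le k\binom{k}{L+1}k^{-L-1}\le k2^{-L}.$$
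Changing the bucket of one member of $S$ changes $X_L$ by at most $1$.

Let $Y_L$ count the other open buckets that have no lucky attempt at level $L$. Condition on the buckets and on all earlier levels. For an open bucket with at most $L$ members of $S$, in any one table:

- (a) fails with probability at most $Ck/(L^8G)\le1/40$;
- (b) fails with probability at most $5Ck/(L^5G)\le1/8$, by Markov's inequality;
- (c) fails with probability at most $\binom L2/(2L^2)\le1/4$.

These bounds sum to less than $1/2$, and the $L$ tables are independent. Hence $\mathbb EY_L\le k2^{-L}$.

The variable $Y_L$ depends on at most $2kL$ independent choices: in each table, the group of each bucket and the slot of each member of $S$. Changing a slot affects the luck of one bucket. Moving a bucket affects its own luck and, by (a), that of at most one other bucket in each of the two groups involved. So we may take $\Delta=3$.

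Apply McDiarmid's inequality to $X_L$ and $Y_L$ with $t=k/L^8$. Except with probability $2\exp(-k/(9L^{17}))$,
$$X_L+Y_L\le2k2^{-L}+2k/L^8\le Ck/(2L)^8,$$
because $L^82^{-L}\le2^{16}$ when $L$ is a power of two. Since $L<4\log k$, the exceptional probabilities sum to $O(1/k)$. Finally, at level $L^*$, Markov's inequality gives
$$\Pr(X_{L^*}+Y_{L^*}\ge1)\le2k2^{-L^*}\le2/k.\qquad∎$$
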